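# Sharp Laws for the Optimal Shadowing Distance of Reduced Chaotic Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal shadowing distance has been proposed as a measure of the quality of a reduced model of a chaotic system. We determine it, over an infinite time horizon, for the quadratic family. Let the data come from a summable map with errors of size $\delta$, and let the model parameter be offset by $\eta$. Two series $J$ and $W$ along the critical orbit give a sharp threshold. Above the threshold $J\eta=W\delta$, the worst case distance is asymptotic to $\sqrt{J\eta+W\delta}$. Below it, for almost every chaotic parameter, the distance is $[\log(1/(\delta+|\eta|))]^{-1+o(1)}$. The best model therefore has a definite upward bias. As an application, the average of a nearly synchronized network of non-identical logistic maps is shadowed forever by one logistic map, with an error bound independent of the size of the network.

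---

A reduced model of a large system is useful only if its agreement with that system can be measured. Under chaos, forecast error cannot serve this purpose, because it saturates for good and bad models alike. Sun, Bollt and Nishikawa [1] proposed to use the distance from the data to the closest true orbit of the model. They computed this *optimal shadowing distance* for 1000 steps of the average of a network of logistic maps, and found that it depends asymmetrically on the model parameter. Their evidence is numerical. It does not say how large the distance is in general, whether it stays small for all time, or which model minimizes it.

Related questions have a long history. Hammel, Yorke and Grebogi [2] found numerically that noisy logistic orbits are shadowed at the same parameter for long but finite times. Coven, Kan and Yorke [3] proved that almost every tent map has the shadowing property, and Chen [4] isolated the underlying recurrence condition, called linking. Nusse and Yorke [5] studied shadowing at an increased parameter, as a qualitative property, for tent and quadratic maps. The closest quantitative work we know is that of Hung [6]. He identified a preferred parameter direction and, under Collet–Eckmann and kneading hypotheses, obtained a power law upper bound in that direction (with exponent $1/3$, as we recall it). Here we obtain the sharp exponent $1/2$ with its exact constant, under a weaker growth condition and in the presence of noise. We also find the sharp threshold, and the rate on the other side of it.

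We use the form $f_b(x)=b-x^2$ of the logistic family. Fix $a\in(0,2)$ and write
$$
c_j=f_a^j(0),\qquad D_j=(f_a^j)'(a)=\prod_{i=1}^j(-2c_i),\qquad W=\sum_{j\ge0}\frac1{|D_j|},\qquad J=\sum_{j\ge0}\frac1{D_j}.
$$
The parameter $a$ is *summable* if $W<\infty$, and *Collet–Eckmann* if $|D_j|$ grows exponentially. Almost every parameter without an attracting cycle is Collet–Eckmann, hence summable [7]. For summable $a$, all cycles repel and $c_j\ne0$ for $j\geq1$.

Fix $I=[-\beta,\beta]$ with $\beta^2-\beta<a<\beta$, so that $f_a$ maps $I$ into its interior. The data are a $\delta$-pseudo-orbit $\mathbf p$ in $I$:
$$
p_{t+1}=f_a(p_t)+\xi_t,\qquad |\xi_t|\le\delta,\qquad t\ge0 .
$$
The model is $f_b$ with $b=a+\eta$, and we put $\omega=\delta+|\eta|>0$. The optimal shadowing distance and its worst case are
$$
\epsilon_{opt}=\inf_{x_0}\ \sup_{t\ge0}|f_b^t(x_0)-p_t|,\qquad E(\delta,\eta)=\sup_{\mathbf p}\epsilon_{opt}.
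$$
This letter answers three questions.

1. When does a nearby model shadow the data well for all time, and how well?
2. How poor is a nearby model otherwise?
3. How well does one oscillator model a network of non-identical oscillators?

For question 1, the answer is expressed through
$$
G_t=\sum_{j\ge0}\frac{\eta-\xi_{t+j}}{D_j},\qquad J\eta-W\delta\le G_t\le J\eta+W\delta,\qquad |G_t|\le W\omega .
$$

**Theorem 1.** *Let $a$ be summable and $\theta>0$. As $\omega\to0$, uniformly in $\mathbf p$:*

*(i) If $p_t^2+G_t\ge\theta\omega$ for all $t$, then*
$$
\epsilon_{opt}=\sup_t\Big|\sqrt{p_t^2+G_t}-|p_t|\Big|+o(\sqrt\omega).
$$

*(ii) If $p_t^2+G_t\le-\theta\omega$ for some $t$, then $\epsilon_{opt}/\sqrt\omega\to\infty$.*

*(iii) We have $J>0$, and*
$$
\begin{aligned}
E(\delta,\eta)&=(1+o(1))\sqrt{J\eta+W\delta}&&\text{if } J\eta-W\delta\ge\theta\omega,\\
E(\delta,\eta)/\sqrt\omega&\to\infty&&\text{if } J\eta-W\delta\le-\theta\omega .
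\end{aligned}
$$
*As $\delta\to0$, the infimum of $E(\delta,\cdot)$ over a small fixed neighborhood of $0$ is $(1+o(1))\sqrt{2W\delta}$. It is approached only for $\eta=(W/J+o(1))\delta$.*

For question 2, the failure in (ii) is far worse than the loss of an exponent.

**Theorem 2.** *(i) Let $a$ be Collet–Eckmann and $\theta,\gamma>0$. There is $C$ such that, for small $\omega$, the hypothesis of Theorem 1(ii) implies*
$$
\epsilon_{opt}\ge C^{-1}\min\{|c_j|:1\le j\le C\log(1/\omega)\}^{1+\gamma}.
$$

*(ii) For almost every $a\in(0,2)$ without an attracting cycle, there is $C$ such that, for all small $\omega$,*
$$
E(\delta,\eta)\le C\,\frac{(\log\log(1/\omega))^3}{\log(1/\omega)} .
$$
*For these $a$, the hypothesis of Theorem 1(ii) implies $\epsilon_{opt}=(\log(1/\omega))^{-1+o(1)}$.*

Two special cases are worth stating. With $\eta=0$, almost every chaotic quadratic map has the shadowing property, with sharp modulus $(\log(1/\delta))^{-1+o(1)}$. With $\delta=0$, almost every orbit comes arbitrarily close to $0$ (Mañé's theorem; see [9]). So for typical chaotic $a$ and typical noiseless data,
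$$
\epsilon_{opt}=(1+o(1))\sqrt{J\eta}\quad(\eta\downarrow0),\qquad
\epsilon_{opt}=(\log(1/|\eta|))^{-1+o(1)}\quad(\eta\uparrow0).
$$
The one-step residual of the model is $|\eta|$ on both sides. This is a rigorous, infinite time form of the asymmetry seen in [1].

The proofs rest on expansion estimates of Shen [9, Theorem 1] and of Gao and Shen [10, Propositions 2.1 and 3.1]. Let $a$ be summable, and let $I'$ be an interval of the same kind as $I$ but slightly larger. Below, $C$ denotes constants independent of the small quantities.

There are functions $\Lambda(r)\to\infty$ and $\alpha(r)\to0$, as $r\to0$, with the following property. Let $r$ be small, $|b-a|<r^2$, $y\in I'$, and $|f_b^j(y)|\ge r$ for $0\le j<s$. Then:

- **(E1)** $|(f_b^s)'(y)|\ge C^{-1}r\exp(s\,r^{\alpha(r)})$.
- **(E2)** If $|y-a|\le4r^2$ and $|f_b^s(y)|\le 5r/4$, then $|(f_b^s)'(y)|\ge\Lambda(r)/r$.
- **(E3)** If $|y-a|\le4r^2$, then $\sum_{j=0}^s|(f_b^j)'(y)|^{-1}\le C$. For each $\zeta>0$ there is $N$ such that the terms with $j>N$ sum to at most $\zeta$, for all small $r$.

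Those papers work on $[0,1]$. A fixed smooth change of coordinate, isometric near $0$ and $a$, gives the form above. The sum in (E3) is bounded in [10] by its value along the critical orbit plus $o(1)$, which gives the tail bound by continuity of the first $N$ terms. We may take $\Lambda$ nonincreasing. Fix $r_0$ such that (E1)–(E3) hold and $\Lambda\ge1$ for radii up to $r_0$.

The exact constant in Theorem 1 requires that errors are not amplified when they are pulled back from the critical region.

**Lemma 1.** *Let $r$ be small, $|b-a|<r^2$, $y\in I'$, and $|f_b^j(y)|\ge r$ for $0\le j<s$. Then $\sum_{j=1}^s|(f_b^j)'(y)|^{-1}\le C/r$. If also $|f_b^s(y)|\le5r/4$, then $|(f_b^s)'(y)|\ge1$.*

*Proof.* We first recall an argument of Guckenheimer [11] for $f=f_a$. It shows that if $q\geq1$ and $|f^q(y)|\le|f^j(y)|$ for $0\le j<q$, then $|(f^q)'(y)|>1$.

Cut the orbit at the running minima of its modulus. By symmetry we may then assume $|f^q(y)|\le y<|f^j(y)|$ for $0<j<q$. If $|f^q(y)|=y$, the derivative has the modulus of a repelling multiplier. Otherwise consider the component containing $y$ of
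$$
\{z>0:\ |f^q(z)|<z<|f^j(z)|\ \text{ for }0<j<q\}.
$$
It is bounded, and each endpoint $z$ satisfies $|f^q(z)|=z$. Indeed, if $|f^j(z)|=z$ with $0<j<q$, then $|f^q(z)|=|f^{q-j}(z)|\ge z$. Hence $|(f^q)'|>1$ at both endpoints. The minimum principle for negative Schwarzian derivative [12] gives the same inequality at $y$.

Now put $y_j=f_b^j(y)$. Let $t_0\le s$ be the first time with $|y_{t_0}|<r_0$, or $t_0=s$ if there is none. By (E1) with radius $r_0$, the sum up to $t_0$ is bounded. If $|y_{t_0}|<r_0$, then $|(f_b^{t_0})'(y)|\ge1$. This follows from (E1) for large $t_0$, and from the preceding paragraph and compactness for bounded $t_0$, since $b$ is close to $a$.

If $t_0<s$, let $t_0<\dots<t_m<s$ be the times of successive new minima $u_i=|y_{t_i}|\geq r$, and put $t_{m+1}=s$. Apply (E2) and (E3) to $y_{t_i+1}$ with radius $u_i$. The derivative from time $t_i$ to $t_{i+1}$ has modulus at least $2\Lambda(u_i)\ge2$ for $i<m$, and also for $i=m$ when $|y_s|\le5r/4$. The terms with $t_i<j\le t_{i+1}$ sum to at most $2^{-i}C/u_i$. Both assertions follow. ∎

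We next cut the data at their passages near the critical point. Let $\sigma\to0$ be a scale with $\omega\le\sigma^2$, and put $r=\sigma\min\{\sigma^{-1/2},\Lambda(\sqrt\sigma)^{1/2}\}$. Then
$$
r\to0,\qquad \sigma=o(r),\qquad r/\Lambda(r)=o(\sigma).
$$
Call $t$ a *visit* if $|p_t|\le1.1r$. A *block* is a time interval $(t,s]$, where $t$ is a visit or $t=-1$, and $s$ is the next visit. If there is no next visit, then $s=\infty$.

For an orbit $x_j$ of $f_b$, put $e_j=x_j-p_j$. Then $e_{j+1}=-2x_je_j+e_j^2+\eta-\xi_j$. Hence, for $j<l$,
$$
e_j=\frac{e_l}{(f_b^{l-j})'(x_j)}-\sum_{i=j}^{l-1}\frac{\eta-\xi_i+e_i^2}{(f_b^{i-j+1})'(x_j)} . \tag{1}
$$

**Lemma 2.** *Fix $K$. The following hold uniformly over blocks $(t,s]$ as $\sigma\to0$.*

*(a) Any $x_s$ with $|e_s|\le K\sigma$ extends backward to an $f_b$-orbit on the block, with $|e_j|\le|e_s|+o(\sigma)$. If $s=\infty$, such an orbit exists with $e_s$ read as $0$. If $t$ is a visit, then $|x_{t+1}-a|\le4r^2$.*

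*(b) If $t$ is a visit, every $f_b$-orbit on the block with $|e_j|\le K\sigma$ and $|x_{t+1}-a|\le4r^2$ satisfies*
$$
b-x_{t+1}=p_t^2+G_t+o(\sigma^2). \tag{2}
$$

*Proof.* (a) We treat a finite $s$ that is either a visit or has $e_s=0$. The case $s=\infty$ then follows by compactness.

Suppose that $x_{j+1},\dots,x_s$ have been constructed with errors at most $(K+1)\sigma$. Put $v=\max\{r,|x_{j+1}-a|^{1/2}\}$. We claim that
$$
e_{j+1}=O(\sigma v).
$$
This is trivial if $v\ge r_0$. Otherwise let $l$ be the first time in $[j+1,s]$ with $|x_l|<v$, or $l=s$ if there is none. Either $|x_l|\le5v/4$ or $e_l=0$. So (1), together with (E2) and (E3) for radius $v$, gives $|e_{j+1}|\le(K+1)\sigma v+C\sigma^2$, proving the claim.

Since $\sigma=o(v)$, we get $|x_{j+1}-a|\le p_j^2+o(v^2)$, and hence $v\le(1+o(1))\max\{r,|p_j|\}$. If $j=t$ is a visit, this gives $|x_{t+1}-a|\le4r^2$. If $j>t$, it gives
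$$
b-x_{j+1}=p_j^2+O(\sigma|p_j|)>0 .
$$
Thus $x_j=\operatorname{sgn}(p_j)\sqrt{b-x_{j+1}}$ exists, and $e_j=O(\sigma)$. In particular $x_j\in I'$ and $|x_i|\ge r$ for $j\le i<s$. Now (1) with $l=s$ and Lemma 1 improve the bound to $|e_j|\le|e_s|+O(\sigma^2/r)$. This closes the induction.

(b) Use (1) from time $t+1$ to time $s$. By (E2), its first term is $O(\sigma r/\Lambda(r))=o(\sigma^2)$. If $s=\infty$, that term tends to zero as $l\to\infty$, by (E1). So (E3) gives $e_{t+1}=O(\sigma^2)$.

Fix $\zeta>0$ and take a large $N$ as in (E3). As $\sigma\to0$ we have $p_t\to0$, so eventually $s>t+N+1$. For $1\le i\le N$ we have $(f_b^i)'(x_{t+1})\to D_i$, and the recursion gives $e_{t+i}=O(\sigma^2)$. The remaining terms of the sum total at most $(1+K^2)\zeta\sigma^2$. Since $\zeta$ is arbitrary,
$$
e_{t+1}=-\sum_{i\ge1}\frac{\eta-\xi_{t+i}}{D_i}+o(\sigma^2).
$$
Substituting into $b-x_{t+1}=p_t^2+\eta-\xi_t-e_{t+1}$ gives (2). ∎

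Equation (2) does not involve the error at the end of the block. Every visit therefore resets the error, and nothing accumulates over time.

*Proof of Theorem 1.* Take $\sigma=\sqrt\omega$. Under the hypothesis of (i), put
$$
\Delta_t=\Big|\sqrt{p_t^2+G_t}-|p_t|\Big|\le\sqrt W\sigma .
$$
Start from the infinite block if there is one, and otherwise from $x_s=p_s$ at a late visit $s$. Proceed backward by Lemma 2. At each visit $t$, equation (2) shows that $b-x_{t+1}>0$. Choose $x_t=\pm\sqrt{b-x_{t+1}}$ with the sign of $p_t$. Then $|e_t|=\Delta_t+o(\sigma)\le2\sqrt W\sigma$, so the construction continues with a fixed $K$. All errors are at most $\sup_t\Delta_t+o(\sigma)$. Letting the starting visit tend to infinity and using compactness gives the upper bound in (i).

Conversely, fix $K$ and consider any $f_b$-orbit with $\sup_t|e_t|\le K\sigma$. At a visit we have $|x_t|\le1.2r$, so Lemma 2(b) applies and yields
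$$
x_t^2=p_t^2+G_t+o(\sigma^2). \tag{3}
$$
Hence $|e_t|\ge\Delta_t-o(\sigma)$ at visits. At other times, $\Delta_t\le|G_t|/|p_t|=o(\sigma)$. This proves (i). In case (ii) we have $p_t^2\le W\sigma^2$, so $t$ is a visit and (3) is impossible. As $K$ is arbitrary, (ii) follows.

For (iii), Levin [13] proved that $J\neq0$ at every summable parameter. To fix the sign, suppose $J<0$, and apply the construction with $\delta=0$, $\eta<0$ and $p_t=c_t$. It produces a point $x_1\le b$ whose $f_b$-itinerary is the kneading sequence of $f_a$. The kneading sequence of $f_b$ is then at least that of $f_a$, although $b<a$. This contradicts the strict monotonicity of the kneading sequence at parameters with only repelling cycles [14].

If $J\eta-W\delta\ge\theta\omega$, then (i) applies to all data, and $\Delta_t\le\sqrt{G_t}\le\sqrt{J\eta+W\delta}$. The data with $p_0=0$ and $\xi_j=\mp\delta\operatorname{sgn}D_j$ have $G_0=J\eta\pm W\delta$. With the first choice, (3) gives, for every small $\eta$,
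$$
E(\delta,\eta)\ge\sqrt{\max\{J\eta+W\delta,0\}}-o(\sqrt\omega).
$$
With the second choice, (ii) applies when $J\eta-W\delta\le-\theta\omega$. These bounds give the two asymptotic statements. Since $\theta$ is arbitrary, they also give the value and location of the infimum. ∎

For question 2 we need a version of the binding estimate of Benedicks and Carleson [15]. Put
$$
S_n=\sum_{j=1}^n\frac{|D_{j-1}|}{|c_j|}.
$$
We write $c_j(b)$, $D_j(b)$ and $S_n(b)$ for the corresponding quantities of $f_b$.

**Lemma 3.** *Let $y_1=a+u_0$ and $y_{j+1}=f_a(y_j)+u_j$, where $|u_j|\le h$ and $hS_n\le\tau\le1/(8W)$. Then, for $0\le j\le n$,*
$$
\Big|\frac{y_{j+1}-c_{j+1}}{D_j}-\sum_{i=0}^j\frac{u_i}{D_i}\Big|\le2W^2\tau h,\qquad |y_{j+1}-c_{j+1}|\le2Wh|D_j| .
$$
*Moreover, $\sum_{j=1}^n|y_j/c_j-1|\le1/4$.*

*Proof.* With $d_j=y_j-c_j$, we have
$$
\frac{d_{j+1}}{D_j}=\sum_{i=0}^j\frac{u_i}{D_i}-\sum_{i=1}^j\frac{d_i^2}{D_i}.
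$$
If $|d_i|\le2Wh|D_{i-1}|$ for $i\le j$, the last sum has modulus at most $2W^2h^2S_j\le2W^2\tau h\le Wh$. This proves the first two bounds by induction. Summing the second gives $\sum_{j=1}^n|d_j/c_j|\le2W\tau\le1/4$. ∎

*Proof of Theorem 2(i).* Shift time so that $p_0^2+G_0\le-\theta\omega$. Then $p_0^2\le W\omega$. Put $h=(W+1)\omega$, fix $\tau$ small in terms of $\theta$ and $W$, and let $n$ be the largest integer with $hS_n\le\tau$. Then $n\to\infty$ as $\omega\to0$. The Collet–Eckmann condition gives $n\le C\log(1/\omega)$.

Apply Lemma 3 to $p_j$ and to $c_j(b)$, and subtract. For a constant $N$ with $\sum_{i>N}|D_i|^{-1}\le\theta/4$, we obtain
$$
\frac{p_{j+1}-c_{j+1}(b)}{D_j}\ge\frac{\theta\omega}2,\qquad N\le j\le n. \tag{4}
$$

Let $\varrho=\min\{r_1,|c_1|,\dots,|c_{n+1}|\}$, where $r_1\le r_0$ is so small that $\alpha\le\gamma/2$ on $(0,r_1]$. Suppose an $f_b$-orbit has all errors below $\varrho/2$. By Lemma 3, both $x_j$ and $c_j(b)$ have the sign of $c_j$ for $1\le j\le n$. Also $x_1\le b$ and
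$$
x_{j+1}-c_{j+1}(b)=(x_1-b)\prod_{i=1}^j\big(-x_i-c_i(b)\big).
$$
Therefore $(x_{j+1}-c_{j+1}(b))/D_j\le0$, and (4) gives $|e_{j+1}|\ge\theta\omega|D_j|/2$ for $N\le j\le n$. For small $\omega$, the maximum $D^*=\max_{j\le n}|D_j|$ is attained at some $j\ge N$. Thus
$$
\epsilon_{opt}\ge\tfrac12\min\{\varrho,\ \theta\omega D^*\}.
$$

By (E1) with radius $\varrho$,
$$
|D_j|\le D^*\min\big\{1,\ C\varrho^{-1}e^{-(n-j)\varrho^{\gamma/2}}\big\},
$$
so $\sum_{j\le n}|D_j|\le C\varrho^{-\gamma}D^*$. The maximality of $n$ now gives $\tau<hS_{n+1}\le C\omega\varrho^{-1-\gamma}D^*$. Hence $\epsilon_{opt}\ge C^{-1}\varrho^{1+\gamma}$. ∎

The matching upper bound uses close returns of the critical orbit with the right orientation, a quantitative form of linking [3,4]. Say that $f_b$ has an *$(H,\rho)$-fold at time $k$* if
$$
\rho/2\le c_k(b)\operatorname{sgn}D_{k-1}(b)\le\rho,\qquad S_{k-1}(b)\le H|D_{k-1}(b)| .
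$$

**Lemma 4.** *Let $a$ be summable and $H\ge1$. There is $C$ such that the following holds for small $\rho$. If $f_a$ has an $(H,\rho)$-fold at a time $k\le n$, with $\rho\ge1/n$ and $\omega\le5^{-n}$, then $E(\delta,\eta)\le C\rho$.*

*Proof.* Here $o(1)$ refers to $\rho\to0$. Use the scale
$$
\sigma^2=\frac{2c_k}{D_{k-1}}=\frac{4c_k^2}{|D_k|}.
$$
Then $\rho\,4^{-n}\le\sigma^2\le4W\rho^2$, so $\sigma\to0$ and $\omega=o(\sigma^2)$. With $h=3\sigma^2$ we have $hS_{k-1}\le6H\rho$. Lemma 3 therefore gives, uniformly for $|u|\le2$,
$$
f_b^{k-1}(b-u\sigma^2)=c_k\,(1-2u+o(1)). \tag{5}
$$

Run the backward construction of Theorem 1, keeping the error at each newly treated visit at most $2\sigma$. The orbit is continued beyond its starting time by iterating $f_b$. At a visit $t$, write $b-x_{t+1}=u_*\sigma^2$. By (2), $u_*\sigma^2=p_t^2+o(\sigma^2)$.

If $u_*\ge1/4$, choose $x_t$ as before. Then $e_t=o(\sigma)$.

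If $u_*<1/4$, then $|p_t|\le\sigma$, and (5) gives $x_{t+k}/c_k\in[0.4,1.1]$. By (5) and the intermediate value theorem, some $u\in[1/2,2]$ satisfies
$$
f_b^{k-1}(b-u\sigma^2)=-x_{t+k}.
$$
Replace $x_{t+1},\dots,x_{t+k}$ by the orbit of $b-u\sigma^2$. Since $f_b$ is even, the result is still a true orbit, unchanged after time $t+k$. Take $x_t=\pm\sigma\sqrt u$ with the sign of $p_t$, so that $|e_t|\le2\sigma$.

Lemma 3 applies both to the new segment and to $p_{t+1},\dots,p_{t+k}$. For $j\le k-1$ we have $|D_j|\le2H|D_{k-1}|$, because $|c_{j+1}|\le2$. Hence
$$
|e_{t+j+1}|\le4Wh|D_j|\le48WH\rho .
$$
A replacement may overwrite earlier replacements, but this bound does not depend on what was overwritten. All other errors are at most $3\sigma=O(\rho)$. Compactness completes the proof. ∎

It remains to show that folds occur early for almost every parameter. We use results of Avila and Moreira [7; 8, Theorem B]. For almost every $a$ without an attracting cycle, $f_a$ is Collet–Eckmann and
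$$
\limsup_{j\to\infty}\frac{-\log|c_j|}{\log j}=1,\qquad
\lim_{\varrho\to0}\ \liminf_{n\to\infty}\frac1n\sum_{1\le j\le n,\ |c_j|<\varrho}\log(2|c_j|)=0. \tag{6}
$$
The next proof combines hyperbolic times [16] with a mean porosity estimate in the spirit of [17].

**Lemma 5.** *Put $\rho_n=(\log n)^3/n$. For almost every $a\in(0,2)$ without an attracting cycle there is $H$ such that, for every large power of two $n$, the map $f_a$ has an $(H,\rho_n)$-fold at some time $k\le n$.*

*Proof.* Fix a Collet–Eckmann parameter $a$ satisfying (6). In the first two steps, constants may depend on $a$.

*Step 1: times of good expansion.* Let $\psi_j=2\log(2|c_j|)$ if $|c_j|<\varrho$, and $\psi_j=\log(2|c_j|)$ otherwise. For a small $\varrho<1/2$, the averages of $\psi_j$ eventually exceed some $2\chi>0$. Also $\psi_j\le\log4$. By Pliss's lemma [16], a set of integers $m$ of positive lower density satisfies
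$$
\sum_{i=j}^m\psi_i\ge\chi(m-j+1)\qquad\text{for all }1\le j\le m .
$$
Call such $m$ *good*. For good $m$ and $1\le j\le m$,
$$
\Big|\frac{D_m}{D_{j-1}}\Big|\ge e^{\chi(m-j+1)},\qquad |c_j|\,\Big|\frac{D_m}{D_{j-1}}\Big|\ge\varrho\, e^{\chi(m-j+1)}. \tag{7}
$$
Thus $S_m\le L|D_m|$ for a constant $L\ge1$.

*Step 2: nearby parameters with folds.* Fix a small $\tau$ with $2W^2\tau\le J/4$. For a large good $m$, let
$$
\Omega=\{b:|b-a|\le\tau/(L|D_m|)\}.
$$
Apply Lemma 3 with $u_j=b-a$. On $\Omega$, the ratios $c_j(b)/c_j$ and $D_j(b)/D_j$ lie in $[1/2,2]$ for $1\le j\le m$. Consequently $S_m(b)\le C|D_m(b)|$, and
$$
|\partial_bc_{m+1}(b)|=\Big|D_m(b)\sum_{j=0}^m\frac1{D_j(b)}\Big|\le4W|D_m| .
$$
Lemma 3 also shows that $c_{m+1}(\Omega)$ contains the interval of radius $2\ell$ about $c_{m+1}$, where $\ell=J\tau/(4L)$.

Since $f_a$ has only repelling cycles and no wandering intervals, the preimages of $0$ are dense in $I$ [11,12]. Choose a finite $\ell$-dense set of them. Each chosen point $y$, with $f_a^q(y)=0$, has a closed neighborhood $V$ of radius less than $\ell$ with two properties. The iterates $f_a^i(V)$, $0\le i<q$, avoid $0$, and $f_a^q$ has opposite signs at the ends of $V$. Both properties persist for $b$ near $a$, with uniform bounds.

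Some subinterval of $\Omega$ is mapped by $c_{m+1}(\cdot)$ onto one of these $V$, ends to ends. On this subinterval, with $k=m+q+1$:

- $D_{k-1}(b)$ has constant sign, and $S_{k-1}(b)\le C|D_{k-1}(b)|$;
- $c_k(b)$ is $C|D_m|$-Lipschitz;
- the values of $c_k(b)$ at the two ends have opposite signs and are bounded away from $0$.

So, for all small $\rho$, the set $\Omega$ contains an interval of length $\rho/(C|D_m|)$ consisting of parameters with a $(C,\rho)$-fold at time $k$.

Use this for the large good $m\le n/2$, and put $i=\lfloor\log_2|D_m|\rfloor$. By (7), each $i$ arises from a bounded number of good $m$. Hence, for some integer $H$, the parameter $a$ lies in the set $Z_H\subset(0,2)$ defined by the following property:

> For each $n\ge H$, there are at least $n/H$ integers $i\ge0$ such that $[a-2^{-i},a+2^{-i}]$ contains an interval of length $2^{-i}\rho_n/H$, all of whose points have an $(H,\rho_n)$-fold by time $n$.

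*Step 3: the measure of the exceptions.* Fix $H$ and a large $n$. Let $B$ be the set of points of $Z_H$ with no $(H,\rho_n)$-fold by time $n$. Put $\kappa=\rho_n/H$ and
$$
U_i=\{y:\kappa2^{-i}/3\le\operatorname{dist}(y,B)\le2^{-i}\}\subset[-1,3].
$$
Each $y$ lies in at most $1+\log_2(3/\kappa)$ of the sets $U_i$. By Fubini's theorem, the function
$$
\Phi(z)=\sum_{i\ge0}2^i\,\big|U_i\cap[z-2^{-i},z+2^{-i}]\big|
$$
has integral at most $8(1+\log_2(3/\kappa))$.

For $a\in B$, each interval in the definition of $Z_H$ is disjoint from $B$, so its middle third lies in $U_i$. Hence $\Phi\ge n\kappa/(3H)$ on $B$. By Markov's inequality, the outer measure of $B$ is at most
$$
C_H\frac{\log n}{n\rho_n}=\frac{C_H}{(\log n)^2}.
$$
This is summable over powers of two. The Borel–Cantelli lemma and a countable union over $H$ finish the proof. ∎

*Proof of Theorem 2(ii).* Let $n$ be the largest power of two with $\omega\le5^{-n}$. Lemmas 4 and 5 give $E(\delta,\eta)\le C\rho_n$, which is the stated bound. By (6), $\min_{1\le j\le n}|c_j|\ge n^{-1-o(1)}$. Part (i), with $\gamma$ arbitrary, gives the matching lower bound. ∎

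We turn to question 3, for the networks considered in [1]:
$$
X^{(i)}_{t+1}=\sum_jP_{ij}\,\mu_jX^{(j)}_t\big(1-X^{(j)}_t\big).
$$
Here $P$ is the identity minus a multiple of the graph Laplacian, which we take to be symmetric. Let $\bar X_t$ and $z_t$ be the mean and standard deviation of the states over the nodes. Let $\mu$ and $w$ be those of the parameters $\mu_i$. Put
$$
z=\sup_tz_t,\qquad d=\mu z^2+wz .
$$

**Theorem 3.** *Fix $\mu\in(2,4)$ with $a=\mu(\mu-2)/4$ summable, and fix $\theta>0$. Suppose the states stay in a fixed compact subinterval of $(0,1)$. Set*
$$
\nu=\mu+(1+\theta)\frac{2\mu W}{(\mu-1)J}\,d .
$$
*Then the single map $Y\mapsto\nu Y(1-Y)$ has an orbit with*
$$
\sup_{t\ge0}|Y_t-\bar X_t|\le(1+o(1))\sqrt{(2+\theta)Wd/\mu}\qquad(d\to0),
$$
*uniformly in the size and topology of the network.*

*Suppose also that the norm $\lambda$ of $P$ on vectors of mean zero satisfies $\lambda\mu<1$. Then $\limsup_t z_t\le\lambda w/(4(1-\lambda\mu))$. So for fixed $\lambda$ and small $w>0$, after a transient, the shadowing distance is $O(w)$ and $\nu-\mu=O(w^2)$.*

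*Proof.* Let $g(X)=X(1-X)$, and let $\langle\cdot\rangle$ denote the average over nodes. The columns of $P$ sum to one, so
$$
\bar X_{t+1}=\mu g(\bar X_t)-\mu z_t^2+\big\langle(\mu_i-\mu)\big(g(X_t^{(i)})-g(\bar X_t)\big)\big\rangle .
$$
Since $|g'|\le1$ on $[0,1]$, the last term has modulus at most $wz_t$. Thus $p_t=\mu(\bar X_t-\frac12)$ is a $\delta$-pseudo-orbit of $f_a$ in a suitable $I$, with $\delta=\mu d$.

The substitution $x=\nu(Y-\frac12)$ turns the model into $f_b$ with $b=\nu(\nu-2)/4$. This gives $\eta=(1+\theta)W\delta/J+O(d^2)$. By Theorem 1(iii), some orbit has errors at most $(1+o(1))\sqrt{(2+\theta)W\delta}$. Returning to the original coordinates divides this by $\mu$ and adds $O(d)$.

For the last assertion, the vector with entries $\mu_ig(X_t^{(i)})-\mu g(\bar X_t)$ has root mean square at most $\mu z_t+w/4$. Hence $z_{t+1}\le\lambda(\mu z_t+w/4)$, and the bound follows. ∎

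No scalar series can stay closer to the network state than $z$ in root mean square. So whenever $w=O(z)$, the total reduction error in Theorem 3 is within a constant factor of the least possible. The exponent $1/2$ is exactly what this requires. We do not claim that the particular network simulated in [1] satisfies the hypotheses of the theorem.

In summary, the optimal shadowing criterion can be evaluated asymptotically, for all time, in the family for which it was first computed. At every summable parameter, a threshold read off from the critical orbit separates good models from poor ones. Good models obey a square root law with an explicit constant, while at typical parameters poor ones improve only logarithmically. The best model has an explicit upward bias, which lets a single oscillator track a nearly synchronized network of any size indefinitely.
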